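\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Nearly Complete Graphs with Large Induced Matchings\\
from Random Lattice Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Alon, Moitra and Sudakov that some
graphs on $N$ vertices with $(1-o(1))\binom N2$ edges split into induced
matchings of size $N^{1-o(1)}$. The vertices are random points of a grid, and
each matching consists of all the edges whose endpoints have a given sum. The
proof uses one application of the parallelogram law and two elementary
probability estimates, and it recovers the quantitative form of the theorem,
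constants included. We also give a short analysis of the second construction of
these authors, which partitions $K_N$ into two graphs, each a union of at most
$N^{2-\delta}$ induced matchings. It uses no codes and gives $\delta>0.08$.
\end{abstract}

\section{Introduction}

\subsection{Background}

Graphs that have many edges and yet split into large induced matchings are a
useful source of examples in extremal combinatorics, property testing and
communication. A matching is \emph{induced} if no two of its edges are joined by
an edge of the graph. An \emph{$(r,t)$-RS graph} is a graph whose edges can be
partitioned into $t$ induced matchings of size $r$.

The name refers to Ruzsa and Szemer\'edi \cite{RS}, who used the
progression-free sets of Behrend \cite{Be} to obtain such graphs on $N$ vertices
with $r=Ne^{-O(\sqrt{\log N})}$ and $t=\Theta(N)$. The density of these graphs
tends to zero. Birk, Linial and Meshulam \cite{BLM} reached positive density with
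matchings of size $N^{o(1)}$, and Meshulam conjectured (see \cite{AMS}) that
positive density rules out matchings of polynomial size.

Alon, Moitra and Sudakov \cite{AMS} refuted the conjecture by showing that one can
have $r=N^{1-o(1)}$ together with $rt=(1-o(1))\binom N2$. Following Fox and Loh
\cite{FL}, they join two points of a grid when their squared distance is close to
its mean. They cover this graph by subgraphs induced on spherical shells, using a
sign-balancing lemma to move the midpoint of each edge to a suitable lattice
point. The parallelogram law and the volume formula for Euclidean balls bound the
degrees in each shell. A greedy coloring then breaks each shell into induced
matchings.

The simplest earlier proof that we know is due to Alon and Shraibman \cite{AS},
and is phrased as a Number On the Forehead protocol. It works with exact midpoints,
so the balancing lemma is no longer needed. The edges with a common midpoint,
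however, do not form an induced matching. They are subdivided by means of a proper
coloring of an auxiliary graph on the grid, and the number of colors is again
bounded by the volume formula.

\subsection{Our Results}

We show that the subdivision can be dropped altogether. The only obstruction to a
midpoint class being induced is a pair of vertices that are very close to each
other. We therefore take the vertices to be a \emph{random sample} of the grid.
Few of the sampled points have another one nearby, and we isolate those that do.
Sampling does not cost density, as each pair of vertices is still a uniformly
random pair of grid points. The matchings are now simply the level sets of the map
$\{x,y\}\mapsto x+y$. There are no shells, auxiliary graphs, colorings or
protocols, and the volume computation is replaced by one application of Markov's
inequality.

The whole argument consists of Lemmas \ref{lem:induced} and \ref{lem:dense} below.
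By choosing the parameters we obtain, for all large $N$, an $(r,t)$-RS graph of
density $1-o(1)$ with $r=N^{1-O(1/\log\log N)}$. We also obtain, for each
$\eps>0$, a graph that misses at most $N^{2-\delta}$ edges, with
$\delta=e^{-O(1/\eps)}$, and splits into at most $N^{1+\eps}$ induced matchings.
The explicit exponents of \cite{AMS} follow as well.

The individual ingredients are not new. The distance condition and the use of the
parallelogram law come from \cite{FL,AMS} and are descended from Behrend's
argument. Exact midpoints are used in \cite{AS}. Sampling points and discarding
those that lie too close together is standard in coding theory. Gowers and Janzer
\cite{GJ} use this device on a sphere to build Ruzsa--Szemer\'edi type graphs of
vanishing density, and Green and Wolf \cite{GW} combine a thin shell with random
sampling and deletion in their treatment of Behrend's bound. What we add is the
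observation that sampling from a grid makes entire sum classes induced while
keeping the graph nearly complete.

The paper \cite{AMS} has a second construction, based on linear codes. It
partitions $K_N$ into two graphs, each a union of at most $N^{2-\delta}$ induced
matchings, with $\delta>0.058$ in the first version and $\delta>0.076$ in the
journal version. For completeness we reprove this too, without codes and with
$\delta>0.08$.

Section \ref{sec:random} contains the proof of the main theorem.
Section \ref{sec:boxes}, which is independent of it, treats the second
construction. We end in Section \ref{sec:remarks} with a remark on
derandomization and two questions.

\section{Constructions}

\subsection{A Construction Using Random Points}\label{sec:random}

The only result we quote is Hoeffding's inequality \cite{Ho}: if $S$ is a sum of
$n$ independent random variables with values in $[0,b]$, then
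$\Pr[\,|S-\E S|>a\,]\le 2e^{-2a^2/(nb^2)}$ for all $a>0$. We write
$[q]=\{1,\dots,q\}$, and $\|\cdot\|$ is the Euclidean norm.

Fix integers $q\ge6$, $n\ge1$ and $2\le N\le(q/5)^n$. Choose points
$x_1,\dots,x_N\in[q]^n$ independently and uniformly at random, and put
$\mu=\E\|x_1-x_2\|^2$. Call $i\in[N]$ \emph{crowded} if $\|x_i-x_k\|^2\le n$ for
some $k\ne i$. Let $G$ be the graph on $[N]$ in which distinct vertices $i,j$ are
adjacent when neither is crowded and
\begin{equation}\label{eq:window}
\big|\,\|x_i-x_j\|^2-\mu\,\big|\le n/2 .
\end{equation}

\begin{lemma}\label{lem:induced}
For every $s\in\Z^n$, the edges $ij$ of $G$ with $x_i+x_j=s$ form an induced
matching.
\end{lemma}

\begin{proof}
Let $ij$ and $kl$ be two such edges. They are disjoint: if, say, $i=k$, then
$x_j=x_l$ and $j$ is crowded. Suppose that an edge joins them, say $ik$. The
vectors $x_i-x_k$ and $x_i-x_l$ have sum $x_i-x_j$ and difference $x_l-x_k$. By
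the parallelogram law and \eqref{eq:window},
\begin{align*}
2\|x_i-x_l\|^2&=\|x_i-x_j\|^2+\|x_k-x_l\|^2-2\|x_i-x_k\|^2\\
&\le 2(\mu+n/2)-2(\mu-n/2)=2n .
\end{align*}
Thus $i$ is crowded, a contradiction.
\end{proof}

\begin{lemma}\label{lem:dense}
Two given vertices of $G$ are nonadjacent with probability at most
$4e^{-n/(2q^4)}$.
\end{lemma}

\begin{proof}
For $i\ne j$, the quantity $\|x_i-x_j\|^2$ is a sum of $n$ independent terms in
$[0,q^2]$. By Hoeffding's inequality, \eqref{eq:window} fails with probability at
most $2e^{-n/(2q^4)}$. Next, a coordinate of $x_i-x_k$, for $k\ne i$, takes each
integer value with probability at most $1/q$. By Markov's inequality,
\[
\Pr\big[\|x_i-x_k\|^2\le n\big]\le \E\,2^{\,n-\|x_i-x_k\|^2}
\le\Big(\frac2q\sum_{m\in\Z}2^{-m^2}\Big)^n\le\Big(\frac{4.5}{q}\Big)^n .
\]
Hence each of the two vertices is crowded with probability at most
$N(4.5/q)^n\le0.9^n\le e^{-n/(2q^4)}$.
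\end{proof}

All the sums $x_i+x_j$ lie in $[2q]^n$. Taking an outcome in which the number of
missing edges is at most its expectation, we arrive at the main theorem.

\begin{theorem}\label{thm:main}
For all integers $q\ge6$, $n\ge1$ and $2\le N\le(q/5)^n$, there is a graph on $N$
vertices that misses at most $2N^2e^{-n/(2q^4)}$ edges and whose edges can be
partitioned into at most $(2q)^n$ induced matchings.
\end{theorem}

When $N$ is about $(q/5)^n$, the number of matchings is about $10^nN$, which is
nearly linear for large $q$. The following are the three forms in which the
result appears in \cite{AMS}. Each is a matter of substituting parameters.

\begin{corollary}\label{cor:forms}
\leavevmode
\begin{enumerate}[(i)]
\item For all large $N$ there is an $(r,t)$-RS graph on $N$ vertices with
$r=N^{1-O(1/\log\log N)}$ and $rt=(1-o(1))\binom N2$.
\item For each $0<\eps\le1/2$ there is $\delta=e^{-O(1/\eps)}$ such that, for all
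large $N$, some graph on $N$ vertices misses at most $N^{2-\delta}$ edges and
splits into at most $N^{1+\eps}$ induced matchings. There is also an $(r,t)$-RS
graph on $N$ vertices with $r=\lfloor N^{1-\eps-\delta}\rfloor$ that misses at
most $2N^{2-\delta}$ edges.
\item For all integers $C\ge2$ and $m\ge1$, some graph on $N=C^m$ vertices misses
at most $2N^g$ edges and splits into at most $N^f$ induced matchings, where
\[
g=2-\frac1{2C^4\ln C},\qquad f=1+\frac{2\ln10.5}{\ln C}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Given $N$ and $q\ge6$, take $n=\lceil\ln N/\ln(q/5)\rceil$. Since $2\ln q\le q$,
the graph of Theorem \ref{thm:main} misses at most $2N^{2-q^{-5}}$ edges, and the
number of its matchings is at most
\[
T=2q\,N^{1+\ln10/\ln(q/5)} .
\]
For any $r\ge1$ we can cut each matching into pieces of size exactly $r$ and
delete the leftover edges. The pieces remain induced, so this gives an
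$(r,t)$-RS graph at a cost of at most $rT$ edges.

For (i), take $q=\lfloor(\ln N)^{1/6}\rfloor$ and $r=\lfloor N^2/(qT)\rfloor$.
Then $r=N^{1-O(1/\log\log N)}$, and at most $(2e^{-q}+1/q)N^2=o(N^2)$ edges are
missing.

For (ii), take $q=\lceil5\cdot10^{2/\eps}\rceil$ and $\delta=q^{-6}$. For large
$N$ we have $2N^{2-q^{-5}}\le N^{2-\delta}$ and
$T\le2qN^{1+\eps/2}\le N^{1+\eps}$, and hence $rT\le N^{2-\delta}$.

For (iii), if $C\le110$ then $f>2$, and $K_N$ split into single edges will do.
Otherwise apply Theorem \ref{thm:main} with $n=2m$ and $q=\lceil5\sqrt C\rceil$.
Then $N\le(q/5)^n$ and $q\le5.25\sqrt C\le C$. Therefore
$(2q)^n\le10.5^{2m}N=N^f$ and $N^2e^{-n/(2q^4)}\le N^2e^{-m/(2C^4)}=N^g$.
\end{proof}

In \cite{AMS}, statement (iii) is proved for even $m\ge2C$, with $o(1)$ terms
added to both exponents. The factor $2$ above is absorbed by such a term.

\subsection{A Construction Using Boxes}\label{sec:boxes}

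We turn to the second graph of \cite{AMS}. Let $C\ge2$ and $0<d\le n$. For
$x,y\in[C]^n$, let $a(x,y)$ be the number of coordinates in which $x$ and $y$
agree. The graph $G$ of this subsection has vertex set $[C]^n$, and $x,y$ are
adjacent when $a(x,y)<d$. As in \cite{AMS}, we group together edges that differ by
swapping coordinates between their two ends. In place of the linear codes used
there, we subdivide each group greedily.

Say that two edges \emph{conflict} if they meet or are joined by an edge. If each
edge of a set $F$ conflicts with fewer than $K$ others in $F$, then greedy
coloring splits $F$ into at most $K$ induced matchings. For a graph of maximum
degree $\Delta$ one may take $K=2\Delta^2$, a standard bound that is also used in
\cite{AMS}.

\begin{lemma}\label{lem:boxes}
Let $0<\lambda\le1\le\kappa$. The complement of $G$ has maximum degree at most
$\kappa^{-d}(C-1+\kappa)^n$, and the number of induced matchings needed to
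partition the edges of $G$ is at most
\[
\lambda^{-d}\Big(C\lambda+\binom C2(1+\lambda)\Big)^n .
\]
\end{lemma}

\begin{proof}
The degree of $x$ in the complement is at most
$\sum_y\kappa^{a(x,y)-d}=\kappa^{-d}(C-1+\kappa)^n$.

Group the edges $xy$ of $G$ according to the box $Q=\prod_i\{x_i,y_i\}$ that they
span. Fix such a box, with $s$ sides of size one. The edges that span it are its
pairs of opposite corners, so they are disjoint. The induced subgraph $G[Q]$ is
regular, say of degree $K$, and for any $x\in Q$ we have
\[
K\le\sum_{z\in Q}\lambda^{a(x,z)-d}=\lambda^{-d}\lambda^{s}(1+\lambda)^{n-s}.
\]
Sending each corner to its opposite is an automorphism of $G[Q]$. Hence, if two
edges $xy$ and $x'y'$ of the group conflict, then $x$ is adjacent to $x'$ or to
$y'$. One of the $K$ neighbors of $x$ is $y$, so $xy$ conflicts with fewer than
$K$ other edges of the group, and the group splits into at most $K$ induced
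matchings. Now sum the bound on $K$ over all boxes, each side being one of $C$
singletons or one of $\binom C2$ pairs.
\end{proof}

Let $H$ be the binary entropy function. Suppose that $\alpha=d/n$ lies in
$[1/C,1/2]$, and take $\lambda=\alpha/(1-\alpha)$ and $\kappa=(C-1)\lambda$. Then
$\lambda^{-\alpha}(1+\lambda)=2^{H(\alpha)}$ and
$C\lambda+\binom C2(1+\lambda)\le C^2(1+\lambda)/2$. Lemma \ref{lem:boxes} thus
gives the bounds of \cite{AMS}. (The restriction $\alpha\le1/2$ is also needed for
the Gilbert--Varshamov estimate used there.)

\begin{theorem}
If $1/C\le\alpha\le1/2$, then $G$ has $N=C^n$ vertices, misses at most $N^e$ edges,
and splits into at most $N^f$ induced matchings, where
\[
e=1+\frac{H(\alpha)+(1-\alpha)\log_2(C-1)}{\log_2C},\qquad
f=2-\frac{1-H(\alpha)}{\log_2C}.
\]
\end{theorem}

Finally, take $C=15$, $d=0.21n$, $\lambda=1/4$ and $\kappa=4$ in Lemma
\ref{lem:boxes}. Then $G$ splits into at most $(135\cdot4^{0.21})^n<181^n$ induced
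matchings. Its complement has maximum degree $\Delta\le(18\cdot4^{-0.21})^n$, and
so splits into at most $2\Delta^2<2\cdot181.1^n$ induced matchings. Given $N$, let
$n=\lceil\log_{15}N\rceil$ and restrict both graphs to the same $N$ vertices. As
$\log_{15}181.1<1.92$, we obtain the following.

\begin{theorem}
There is a constant $\delta>0.08$ such that, for all large $N$, the edges of $K_N$
can be partitioned into two graphs, each of which is an edge disjoint union of at
most $N^{2-\delta}$ induced matchings.
\end{theorem}

\section{Concluding Remarks and Open Questions}\label{sec:remarks}

The graphs of \cite{AMS,AS} are given by explicit rules, whereas those of Theorem
\ref{thm:main} are random. They can, however, be found deterministically. Let $X$
be the number of pairs that violate \eqref{eq:window}, and let $Y$ be the number
of pairs with $\|x_i-x_j\|^2\le n$. At most $X+2NY$ edges are missing, and the
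estimates in Lemma \ref{lem:dense} give $\E(X+2NY)\le2N^2e^{-n/(2q^4)}$. Since
$X+2NY$ is a sum of terms that each depend on two points, the method of
conditional expectations finds suitable points in time polynomial in $q^n$. For
the parameters of Corollary \ref{cor:forms}, this is polynomial in $N$.

Our proof leaves the shape of the known bounds unchanged, and two questions
remain. It is shown in \cite{AMS} that an $(r,t)$-RS graph with $r=N^{1-\eps}$
must miss $\Omega(N^{2-\eps/2})$ edges, while the constructions miss
$N^{2-\delta}$ edges with $\delta$ exponentially small in $1/\eps$. Can $\delta$
be taken polynomial in $\eps$? And can a graph of density $1-o(1)$ be split into
induced matchings of size $Ne^{-(\log N)^{c}}$ for some $c<1$, as is possible at
vanishing density?

\end{document}
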